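\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}

\title{\textbf{Pairwise Selection Monotonicity\\ Characterizes Sampford Apportionment}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many lotteries round the quotas of political parties to whole seats without
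bias, and randomized apportionment has lacked a theorem that singles out one
of them. We prove such a theorem. Consider neutral rounding rules that are
defined for any number of parties. Whenever at least four seats are awarded at
random, Sampford's rule is the only one that satisfies pairwise selection
monotonicity, the analogue of population monotonicity introduced by Correa et
al.\ (2024). The axiom is purely ordinal, and we assume no continuity, full
support, or functional form. If threshold monotonicity is also required, the
characterization holds for every number of seats. The bound of four cannot be
lowered to three: for three seats we construct a second rule that satisfies the
axiom.
\end{abstract}

\section{Introduction}

A house of $h$ seats must be divided among parties whose standard quotas are
rarely integers. For deterministic methods, axiomatic theory says which methods
to consider: under mild conditions, the population-monotone methods are exactly
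the divisor methods \citep{BY01}. None of these respects quota.
\citet{Grim04} observed that a lottery can respect quota in every outcome and
be exactly proportional in expectation. One awards the lower quotas and then
rounds the residues at random. But this can be done in very many ways. The
rounding step is the problem of unequal-probability sampling, for which
\citet{BH83} list fifty procedures.

\citet{CGSTV24} asked which of these lotteries should be used, and proposed to
decide by monotonicity. They proved that the rule of \citet{Samp67} satisfies
two axioms, selection monotonicity and pairwise selection monotonicity.
\citet{AMS26} then proved their conjecture that it also satisfies threshold
monotonicity, and asked about other monotone rules. These results establish
good properties of one rule. They do not say whether any of the properties
forces us to use it.

We show that pairwise selection monotonicity does. The axiom concerns two sets
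of parties, one whose residues all weakly rise and one whose residues all
weakly fall. It forbids the first set from becoming less likely to be the set
rounded up while the second becomes more likely.

\begin{example}
Five parties $A,X,B,C,Y$ compete for two seats. The residues of $A$, $B$ and
$C$ are $1/3$, and those of $(X,Y)$ change from $(1/3,2/3)$ to $(2/3,1/3)$.
Under Grimmett's systematic rounding in the listed order, the probability of
the outcome $\{A,C\}$ falls from $1/3$ to $0$, and that of $\{A,B\}$ rises from
$0$ to $1/3$. A transfer of votes between $X$ and $Y$ has thus decided whether
$A$ sits with $B$ or with $C$, which violates the axiom. Under Sampford's rule,
both outcomes have probability $1/18$ in both elections.
\end{example}

\subsection{Contributions}

Our main result is that, for every $k\geq4$, Sampford's rule is the only
neutral rule for $k$ residual seats that satisfies pairwise selection
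monotonicity (Theorem~\ref{thm:main}). Here a rule is defined for any number of
parties and ignores parties with residue zero. This is a randomized counterpart
of the Balinski--Young characterization, with a single rule in place of a
family. It shows that continuity, full support, selection monotonicity and the
strong Rayleigh property \citep{BJ12} all follow from one ordinal condition.
Together with \citep{AMS26}, it also shows that exactly one neutral rule
satisfies both pairwise selection monotonicity and threshold monotonicity
(Corollary~\ref{cor:both}).

The axiom sorts elections into levels. On each level, the probability of an
outcome depends only on the residues of the selected parties. The errors that
these probabilities make in the marginals, when used off their level, are
polynomials in the numbers of small parties of each size. All these polynomials
have the same sign, and we show that they share an irreducible factor. When all
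parties are small, an argument on algebraic curves identifies this factor with
Sampford's normalizing constant. Two continuation arguments then admit one
large party, and finally any number of them.

The argument on curves needs $k\geq4$, and so does the theorem. For three seats
we construct a neutral rule that satisfies the axiom and differs from
Sampford's (Theorem~\ref{thm:three}).

\section{Related work}

\paragraph{Apportionment.}
\citet{BY01} characterize the divisor methods and prove that population
monotonicity conflicts with quota. \citet{Var26} gives a recent four-state
version of this conflict.

\paragraph{Randomized apportionment.}
\citet{GPP22} combine quota and ex-ante proportionality with house
monotonicity, and \citet{CCSTV25} describe all methods with these three
properties. The closest work to ours is \citep{CGSTV24,AMS26}, which supplies
the axioms and the fact that Sampford's rule satisfies them. Both papers also
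prove impossibility results for a pairwise form of \emph{threshold}
monotonicity. The pairwise axiom studied here compares single outcomes, and it
turns out to have exactly one solution.

\paragraph{Unequal-probability sampling.}
Conditional Poisson sampling is singled out by maximizing entropy
\citep{CDL94}, and \citet{Cha12} characterizes ordered pivotal sampling.
\citet{ABS26} study rounding subject to quota on the intervals of a fixed
order. We know of no earlier axiomatic characterization of Sampford's design.

\paragraph{Borrowed ideas.}
The part of the axiom that we use is a solidarity condition in the sense of
\citet{Tho93}. Treating very small parties as a continuum of dust follows
\citet{Kin78}. Lemma~\ref{lem:norm} collects standard polynomial inequalities
of Markov and Gelfond type. We also use a theorem of \citet{Ros61}, and a
version for curves of the classical irreducibility of $f(x)+g(y)+h(z)$
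\citep{Sch00}.

\section{Preliminaries}

\subsection{Rounding rules and Sampford's rule}

Parties are indexed by $\N$, and finitely many receive votes. Party $i$ has
standard quota $q_i$ and residue $p_i=q_i-\lfloor q_i\rfloor$. The residues sum
to an integer $k$, the number of \emph{residual seats}. We write
$p(T)=\sum_{i\in T}p_i$.

A \emph{rounding rule} assigns to each finitely supported $p\in[0,1)^\N$ with
integer sum $k$ a distribution $P_p$ on $k$-sets, under which party $i$ is
selected with probability $p_i$. It is \emph{neutral} if it commutes with
relabelling the parties. The \emph{induced method} awards the lower quotas and
one further seat to each selected party.

Put $w_i=p_i/(1-p_i)$ and
\[
 f(T)=\bigl(k-p(T)\bigr)\prod_{i\in T}w_i .
\]
\emph{Sampford's rule} selects a $k$-set $S$ with probability proportional to
$f(S)$. It has the required marginals \citep{Samp67}.

\subsection{Monotonicity axioms}

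\begin{definition}[Pairwise selection monotonicity \citep{CGSTV24}]
Let $p,p'$ have the same sum $k$. Let $S_1,S_2$ be $k$-sets, possibly
overlapping, with $p'_i\geq p_i$ on $S_1$ and $p'_i\leq p_i$ on $S_2$. Then
$P_{p'}(S_1)\geq P_p(S_1)$ or $P_{p'}(S_2)\leq P_p(S_2)$.
\end{definition}

Sampford's rule satisfies this axiom \citep{CGSTV24}. Indeed, for a $k$-set we
have $f(S)=\sum_{i\in S}p_i\prod_{j\in S\setminus\{i\}}w_j$, which is
nondecreasing in each residue. The first alternative holds if the normalizing
constant falls, and the second holds otherwise.

We use only the following special case, which we call \emph{solidarity}: among
outcomes whose members keep their residues, it is impossible that one becomes
strictly more likely and another strictly less likely.

\begin{definition}[Threshold monotonicity \citep{CGSTV24}]
Fix the house size. If the quotas in a coalition weakly increase and all other
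quotas weakly decrease, then for every $j$ the probability that the coalition
wins at least $j$ seats weakly increases.
\end{definition}

\section{Uniqueness of the Sampford method}

\begin{theorem}[Characterization]\label{thm:main}
Let $k\geq4$. A neutral rounding rule satisfies pairwise selection monotonicity
on the residue vectors with sum $k$ if and only if it coincides with Sampford's
rule on these vectors.
\end{theorem}

Until the theorem is proved, fix $k\geq4$ and a neutral rule that satisfies
solidarity.

\subsection{Dust}

A \emph{configuration} $\mu$ is a finite multiset of numbers in $(0,1)$, called
\emph{atoms}, with total $p(\mu)<k$. Its \emph{dust} is $D=D(\mu)=k-p(\mu)$. We
write $\mu+\nu$ for the union and $m\cdot t$ for $m$ atoms of size $t$. An atom
of size zero is no atom. Sums over $T\subseteq\mu$ treat equal atoms as
distinct. Put $D^{[j]}=D^j/j!$, and $D^{[j]}=0$ for $j<0$.

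For large $\ell$, form a residue vector from the atoms of $\mu$, from
$\lfloor\ell D\rfloor$ \emph{grains} of size $1/\ell$, and from one party with
the remainder. For $T\subseteq\mu$ with $|T|\leq k$, take the probability that
the outcome consists of $T$ and $k-|T|$ specified grains, and multiply it by
$\ell^{k-|T|}$. By neutrality these numbers are bounded. Let $\varphi(T;\mu)$ be
their limit along a fixed nonprincipal ultrafilter, and let it be zero if
$|T|>k$. The total probability, the marginal of an atom $i$, and the marginal
of a grain give
\begin{equation}\label{eq:marg}
 \sum_{T\subseteq\mu}\varphi(T;\mu)D^{[k-|T|]}=1,\quad
 \sum_{T\ni i}\varphi(T;\mu)D^{[k-|T|]}=p_i,\quad
 \sum_{T\subseteq\mu}\varphi(T;\mu)D^{[k-|T|-1]}=1 .
\end{equation}
Solidarity passes to the limit. For any $\mu$ and $\mu'$, the differences
$\varphi(T;\mu')-\varphi(T;\mu)$, over the multisets $T$ contained in both, are
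all nonnegative or all nonpositive.

\begin{lemma}\label{lem:mono}
The number $\varphi(T;\mu)$ weakly decreases when an atom outside $T$ is added
or enlarged, or when two atoms outside $T$ are merged. It is continuous in the
sizes of the atoms outside $T$, including at size zero. Moreover,
\begin{equation}\label{eq:drop}
 \tfrac12\varphi(\varnothing;\mu)(D-t)^{[k-2]}t^2
 \leq\sum_{T\subseteq\mu}\bigl(\varphi(T;\mu)-\varphi(T;\mu+t)\bigr)(D-t)^{[k-|T|]}
 \leq \frac{k^2t^2}{D^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $0\leq s<t$, let $D=D(\nu+s)$, and put
$h(u)=\sum_{T\subseteq\nu}\varphi(T;\nu+s)u^{[k-|T|]}$. This function is
increasing and convex, with $h(D)=1-s$ and $h'(D)\leq1$. Hence
$1-t\leq h(D-t+s)\leq1-s$. The same sum formed from $\varphi(T;\nu+t)$ equals
$1-t$. By solidarity, every difference $\varphi(T;\nu+s)-\varphi(T;\nu+t)$ is
therefore nonnegative, and their weighted sum is at most $t-s$. For $s=0$ we
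have $h(D)=h'(D)=1$, and Taylor's formula gives \eqref{eq:drop}. Finally, two
atoms $s,t$ are both unselected with probability at least $1-s-t$, and their
merger is unselected with probability exactly $1-s-t$. Solidarity gives the
claim about merging.
\end{proof}

For Sampford's rule the limit is $f(T)/Z(\mu)$, where
$Z(\mu)=\sum_{T\subseteq\mu}f(T)D^{[k-|T|]}$. Our goal is to prove that
$\varphi=f/Z$.

\begin{lemma}\label{lem:Z}
Define $e_j$ by $\sum_je_j\lambda^j=e^{D\lambda}\prod_{i\in\mu}(1+\lambda w_i)$.
Then $Z=\sum_{j<k}(k-j)e_j$. The function $Z$ is continuous, is strictly
increasing in each atom, and tends to infinity as an atom tends to $1$. It
weakly increases when mass moves from one atom to a weakly larger one.
\end{lemma}

\begin{proof}
Let $h_j=\sum_Tf(T)D^{[j-|T|]}$. Write $k-p(T)=D+\sum_{i\notin T}(1-p_i)w_i$ and
absorb $i$ into $T$. This gives $h_j=h_{j+1}+(j+1-k)e_{j+1}$. Since $h_0=k$ and
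$h_k=Z$, the formula follows, and with it continuity and the limit. For
Sampford's rule the function $h$ in the previous proof is strictly convex,
which gives strict monotonicity.

The formula says that $Z$ is the coefficient of $\lambda^{k-1}$ in
$(1-\lambda)^{-2}\sum_je_j\lambda^j$. For two atoms $s,t$ with sum $\sigma<2$,
\[
 \frac{(1+\lambda w_s)(1+\lambda w_t)}{(1-\lambda)^2}
 =1+\frac{\lambda}{(1-s)(1-t)}
 \left(\frac1{(1-\lambda)^2}+\frac{1-\sigma}{1-\lambda}\right).
\]
The last bracket has positive coefficients. For fixed $\sigma$, the product
$(1-s)(1-t)$ falls as $s$ and $t$ move apart.
\end{proof}

\subsection{Polynomials in the numbers of small parties}

Fix $y\in(0,1)$, and call an atom \emph{small} if it is at most $y$. Let $V$ be
the complex vector space with basis $\gamma$ and $\delta_t$ for $0<t\leq y$. The
vector $v=D\gamma+\sum m_t\delta_t$ has \emph{mass} $D+\sum m_tt$. For a
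configuration $B$, let $V_B$ be the affine hyperplane of mass $k-p(B)$. The
$m_t$ are coordinates on $V_B$, and raising $m_t$ by one is translation by
$\Delta_t=\delta_t-t\gamma$. If $\nu$ consists of small atoms, we identify
$B+\nu$ with the point of $V_B$ whose coordinates are the multiplicities in
$\nu$. We abbreviate $\partial_{\Delta_y}$ to $\partial_y$.

Our polynomials have bounded degree but may have infinitely many monomials.
Questions of factorization reduce to finitely many variables. Indeed, restrict
a polynomial to growing finite sets of variables on which its degree is
attained. The number of irreducible factors stabilizes, and the normalized
factors then fit together. In particular, factorization is unique.

A function $F$ on multisets $U$ of at most $j$ small atoms, with multiplicities
$U_t$, defines a polynomial \emph{of order $j$} with \emph{kernel} $F$:
\[
 K(v)=\sum_UF(U)\,D^{[j-|U|]}\prod_t\binom{m_t}{U_t}.
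\]
It vanishes on every sum of fewer than $j$ vectors $\delta_t$, and it satisfies
\begin{equation}\label{eq:euler}
 jK(v)=\sum_tm_t\bigl(K(v)-K(v-\delta_t)\bigr)+D\,\partial_\gamma K(v).
\end{equation}
If $K$ vanishes on $V_B$ and $D(B)>jy$, then $F=0$, by induction on $|U|$.

\begin{lemma}\label{lem:irr}
For every $\theta$, the polynomial $Z(B+\cdot)-\theta$ on $V_B$ is irreducible
of degree $k-1$. So is its restriction to any $k-1$ of the variables.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Z} and Newton's identities, $Z$ is a polynomial of degree
$k-1$ in $s_1=D+\sum w_i$ and $s_j=\sum w_i^j$ for $2\leq j\leq k-1$. The
variable $s_{k-1}$ occurs only linearly, with a nonzero constant coefficient.
With $w=t/(1-t)$, translation by $\Delta_t$ adds to $(s_1,\dots,s_{k-1})$ the
vector
\[
 \frac{w^2}{1+w}\bigl(1,\ 1+w,\ (1+w)w,\ \dots,\ (1+w)w^{k-3}\bigr).
\]
These vectors are linearly independent for $k-1$ distinct sizes.
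\end{proof}

For $u=\sum m_t\Delta_t$ put $|u|=\sum|m_t|t/y$. Let $\cP(n)$ be the set of
multisets of small atoms with total at most $ny$, regarded also as such vectors
$u$. Any member of $\cP(n)$ can be merged into at most $2n+1$ small atoms.
Given a centre $v_0\in V_B$, expand
$R(v_0+\sum m_t\Delta_t)=\sum c_\alpha m^\alpha$ and put
\[
 \|R\|_n=\sup_\alpha|c_\alpha|\prod_t(ny/t)^{\alpha_t}.
\]

\begin{lemma}\label{lem:norm}
For polynomials of degree at most $e$ and $n\geq e^2$, the following hold with
constants that depend only on $e$ and $\kappa$.
\begin{enumerate}
\item[(i)] $\|R\|_n\leq C\sup_{\nu\in\cP(n)}|R(v_0+\nu)|$.
\item[(ii)] If $|v-v_0|\leq\kappa n$ and $j\geq0$, then
$|\partial_{u_1}\cdots\partial_{u_j}R(v)|\leq C\|R\|_n\prod_i(|u_i|/n)$.
\item[(iii)] $C^{-1}\|R_1\|_n\|R_2\|_n\leq\|R_1R_2\|_n\leq C\|R_1\|_n\|R_2\|_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
A monomial involves at most $e$ variables. Interpolating on the integer box
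$0\leq m_t\leq ny/(et)$ in these variables gives (i). In the rescaled variables
$m_tt/(ny)$, all coefficients are at most $\|R\|_n$, and $v$ lies in an
$\ell_1$-ball of radius $\kappa$. This gives (ii). A monomial splits in a
bounded number of ways, which gives the upper bound in (iii). For the lower
bound, restrict to the at most $2e$ variables of two nearly maximal monomials,
and use compactness.
\end{proof}

In particular, finiteness of the norm does not depend on $n$ or $v_0$. The next
lemma turns common zeros at actual configurations into divisibility.

\begin{lemma}[Division]\label{lem:div}
For every $C_0$ there is an integer $n=n(k,C_0)$ with the following property.
Let $\Phi$ and $E$ be polynomials on $V_B$ of degree at most $k$ and finite
norm, where $\Phi$ is irreducible and involves $m_y$. Suppose that for each
$\nu\in\cP(n)$ there are an integer $m$ and a sequence $\nu_i\in\cP(C_0)$ such
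that $\Phi$ and $E$ both tend to zero at $v_0+\nu+m\Delta_y+\nu_i$. Then $\Phi$
divides $E$.
\end{lemma}

\begin{proof}
Let $R$ be the resultant of $\Phi$ and $E$ with respect to $m_y$, or let $R=E$
if $E$ does not involve $m_y$. Then $R$ has degree at most $2k^2$ and does not
involve $m_y$. It is a combination of $\Phi$ and $E$ whose coefficients are
polynomials of finite norm. Hence $R(v_0+\nu+\nu_i)\to0$. By
Lemma~\ref{lem:norm}(ii), $|R(v_0+\nu)|\leq CC_0\|R\|_n/n$ for all
$\nu\in\cP(n)$. Part (i) gives $\|R\|_n\leq C'\|R\|_n/n$. For $n>C'$ this forces
$R=0$, so $\Phi$ divides $E$.
\end{proof}

\subsection{Levels}

Fix a configuration $W$, the \emph{witness}, and a number $\zeta>0$. For
$\mu\supseteq W$ put $z_W(\mu)=\sum_{T\subseteq W}\varphi(T;\mu)$. Call $\mu$
\emph{high} if $z_W(\mu)\geq\zeta$, and \emph{low} otherwise. The \emph{level
kernel} is
\[
 F(T)=\sup\{\varphi(T;\mu):\mu\text{ is low and contains }T\},
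\]
with $\sup\varnothing=0$. It is finite by Lemma~\ref{lem:mono}. By solidarity,
for all $T\subseteq\mu$,
\begin{equation}\label{eq:sign}
 F(T)\leq\varphi(T;\mu)\ \text{ if $\mu$ is high},\qquad
 F(T)\geq\varphi(T;\mu)\ \text{ if $\mu$ is low}.
\end{equation}
Substituting $F$ for $\varphi$ in \eqref{eq:marg} produces the errors
\[
 A=\sum_{T\subseteq\mu}F(T)D^{[k-|T|]}-1,\quad
 E_i=\sum_{T\ni i}F(T)D^{[k-|T|]}-p_i,\quad
 E_\gamma=\sum_{T\subseteq\mu}F(T)D^{[k-|T|-1]}-1 .
\]
Each of $A$, $E_i$, $A-E_i$ and $E_\gamma$ is a nonnegative combination of the
differences $F(T)-\varphi(T;\mu)$. They are therefore all nonpositive at high
configurations and all nonnegative at low ones. Also
\begin{equation}\label{eq:share}
 |E_i|\leq|A|,\qquad \sum_{i\in\mu}E_i+DE_\gamma=kA,
\end{equation}
and $A(\mu)=0$ implies $\varphi(T;\mu)=F(T)$ for all $T\subseteq\mu$ with
$|T|\leq k$.

\subsection{One large party: a common factor}

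This subsection and the next prove the following statement.

\begin{proposition}\label{prop:one}
Fix $x_1\in(0,1)$. There is an integer $N\geq2k+2$ such that the following holds
for all sufficiently small $y$ and all $x\in[0,x_1]$. Let $Y$ be a set of $k-1$
small sizes that contains $y$, and let $O$ consist of $N$ atoms of each size in
$Y$. Let $W$ consist of $x$ and $k$ atoms of each size in $Y$. Let $F$ be the
level kernel for $W$ and $\zeta=z_W(x+O)$. Then $F(T)=f(T)/Z(x+O)$ whenever
$|T|\leq k$ and $T$ consists of small atoms and possibly $x$.
\end{proposition}

Constants $c,C>0$ depend only on $k$ and $x_1$. We choose $N$ large and then $y$
small. In all configurations used in the estimates, the atoms other than $x$
have total at most $(1-x_1)/2$. Hence $D\geq k-1$ and
$\varphi(\varnothing;\mu)\geq(1-p(\mu))/D^{[k]}\geq c$.

Let $K_0$ and $K_1$ be the polynomials of orders $k$ and $k-1$ with kernels
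$F(U)$ and $F(x+U)$, where $K_1=0$ if $x=0$. Put $G=K_0+K_1$. On $V_x$ the
errors become polynomials:
\[
 A=G-1,\quad E_t(v)=G(v)-G(v-\delta_t)-t,\quad
 E_\gamma=\partial_\gamma G-1,\quad E_x=K_1-x .
\]
We write $O$ also for the point $x+O$ of $V_x$. Define $\Gamma$ and $Q$ by
\begin{equation}\label{eq:Gamma}
 \Gamma(v,t)=G(v-t\gamma)-(1-t)=A(v)-tE_\gamma(v)+Q(v,t).
\end{equation}
For small $t$ we have $\Gamma(v,t)=(A-E_t)(v+\Delta_t)$. At a configuration,
$\Gamma(\mu,t)=(A-E_t)(\mu+t)$ holds for larger atoms $t$ as well.

\begin{lemma}\label{lem:factor}
The polynomial $A$ has an irreducible factor $\Phi$ with these properties.
\begin{enumerate}
\item[(a)] $\Phi(O)=0$ and $\partial_y\Phi(O)\neq0$.
\item[(b)] $\Phi$ divides $E_\gamma$, $E_x$, and $E_t$ for every small $t$.
\item[(c)] The coefficients of $\Phi_t(v)=\Phi(v+\Delta_t)$, with
$\Phi_0=\Phi$, are analytic in $t\in[0,y]$, and their derivatives vanish at
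$t=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The configuration $x+O$ is high. Each of its subsets with at most $k$ atoms
occurs in $W$, so by \eqref{eq:drop} adding any atom makes it low. By
\eqref{eq:sign} and continuity,
\begin{equation}\label{eq:onlevel}
 F(T)=\varphi(T;x+O)\qquad(T\subseteq x+O,\ |T|\leq k).
\end{equation}
Thus all errors vanish at $O$, and $F(\varnothing)\geq c$. The term $Q$ is a
Taylor remainder of $G$ in the dust variable. At a high configuration
$G\leq1$, so $ct^2\leq Q\leq Ct^2$ there.

\paragraph{Approximate zeros.}
Suppose that $\mu$ is high and $\mu+s$ is low, with $s\leq1/4$. Then
$\Gamma(\mu,s)\geq0$, and $|sE_\gamma|\leq|A|/2$ by \eqref{eq:share}. Hence
\begin{equation}\label{eq:near}
 |A(\mu)|\leq Cs^2 .
\end{equation}
Put $t=s/2$ and $\mu_j=\mu+j\cdot t$. Every $\mu_j+s$ is low, so
\eqref{eq:near} applies to every high $\mu_j$. If $\mu_{j+1}$ is high, its $j+1$
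atoms of size $t$ have equal errors, so
$|E_t(\mu_{j+1})|\leq k|A(\mu_{j+1})|/(j+1)$. By \eqref{eq:Gamma},
\[
 A(\mu_{j+1})\geq A(\mu_j)+ct^2-\frac{Cs^2}{j+1}.
\]
Since $A$ stays in $[-Cs^2,0]$, some $\mu_j$ with $j\leq C$ is low. The last
high $\mu_j$ satisfies our hypothesis with $s/2$ in place of $s$. Iterating from
$s=y$ yields a constant $C_0$ with the following property:
\begin{equation}\label{eq:zeros}
 \text{if $\mu$ is high and $\mu+y$ is low, then $A(\mu+\nu_i)\to0$ for some
 $\nu_i\in\cP(C_0)$.}
\end{equation}

\paragraph{The factor that vanishes at $O$.}
By \eqref{eq:drop}, $z_W(W)-z_W(W+s)\geq cs^2$ and
$z_W(W)-\zeta\leq CNy^2$. So $W+s$ is low for $s=C\sqrt N\,y$. By merging,
$W+\nu$ is high for every $\nu\in\cP(N/4)$. Now \eqref{eq:near} and
Lemma~\ref{lem:norm}(i), with centre $W$, give
\[
 \|A\|_N\leq CNy^2,\qquad\|E_\gamma\|_N\leq CNy^2,\qquad
 \|Q(\cdot,t)\|_N\leq Cy^2\quad(0\leq t\leq y).
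\]
By \eqref{eq:share}, $E_x$ and $E_t$ also have finite norm. Since
$\Gamma(O-\Delta_y,y)=0$, equation \eqref{eq:Gamma} gives
$A(O-\Delta_y)\leq-cy^2$. Near $O$ we have $|\partial_y^2A|\leq Cy^2/N$. Hence
$\partial_yA(O)\geq cy^2$ for large $N$.

Therefore exactly one irreducible factor $\Phi$ of $A$ vanishes at $O$, and it
satisfies (a). Write $A=\Phi\Lambda$ with $\Lambda(O)=1$. Both factors are real,
by uniqueness. Lemma~\ref{lem:norm}(ii) gives $\|\Phi\|_N\geq cNy^2$ and
$\|\Lambda\|_N\geq c$. Part (iii) then gives $\|\Phi\|_N\leq CNy^2$ and
$\|\Lambda\|_N\leq C$. Consequently, on a real ball of any fixed radius about
$O$, once $N$ is large and $y$ is small,
\begin{equation}\label{eq:ball}
 \Lambda\geq\tfrac12,\quad |\partial_u\Phi|\leq Cy^2|u|,\quad
 \partial_y\Phi\geq cy^2,\quad
 \partial_y\Gamma(\cdot,t)\geq cy^2\quad(0\leq t\leq y).
\end{equation}

\paragraph{Divisibility.}
Let $n=n(k,C_0)$, let $t$ be small, and let $\nu\in\cP(n)$. The configuration
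$x+O+t+\nu$ is low. By merging, it becomes high after at most $2n+3$ atoms of
size $y$ are removed. Apply \eqref{eq:zeros} to the first high configuration
reached. Along the resulting sequence, $\Phi\to0$ by \eqref{eq:ball}, and
$E_t,E_\gamma,E_x\to0$ by \eqref{eq:share}. Lemma~\ref{lem:div}, with centre
$O+\Delta_t$, proves (b). In particular, $\Phi_t$ divides $\Gamma(\cdot,t)$.

\paragraph{Dependence on $t$.}
Let $u$ be real with $|u|\leq1$. By \eqref{eq:ball},
$\Phi_t(O+u+m\Delta_y)$ has a root $m=m(u,t)$ with $|m|\leq C$. It is also a
root of $\Gamma(O+u+m\Delta_y,t)$, which has just one root in this range, and a
simple one. So $m(u,t)$ is analytic when $u$ is confined to finitely many
variables.

Fix $t_0\in[0,y]$. Take a large finite set of variables, including $m_y$ and
$m_{t_0}$ if $t_0>0$, on which $\Phi$ is irreducible of full degree. On this set
$\Phi_{t_0}$ is a translate of $\Phi$. The points $O+u+m(u,t_0)\Delta_y$ are
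therefore Zariski dense in its zero set, and no nonzero polynomial of smaller
degree vanishes at all of them. All $\Phi_t$ have the same leading form. Their
other coefficients solve the linear equations
$\Phi_t(O+u+m(u,t)\Delta_y)=0$. These equations depend analytically on $t$ and
have full column rank at $t_0$. So the coefficients are analytic near $t_0$.

Finally, $\partial_t\Gamma(\cdot,0)=-E_\gamma$ vanishes where $\Phi$ does, so
$\partial_tm(u,0)=0$. Differentiating the linear equations shows that
$\partial_t\Phi_t|_{t=0}$ vanishes at the points $O+u+m(u,0)\Delta_y$. It has
smaller degree than $\Phi$, so it is zero.
\end{proof}

\subsection{One large party: identifying the factor}

Let $d=\deg\Phi$. By Lemma~\ref{lem:factor}, $\Phi_t$ is a factor of $\Gamma$
over a field of meromorphic functions of $t$, and its leading form is constant.
Its coefficients are therefore algebraic over $\C(t)$. It is irreducible over
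the algebraic closure, because reducibility is a closed condition that fails at
$t=0$. Its distinct conjugates all divide $\Gamma$. If there are $g$ of them,
then $gd\leq k$, and the coefficients generate an extension of $\C(t)$ of degree
$g$.

Let $H(v,t)$ be the product of the conjugates, multiplied by the least common
denominator $M(t)$ of its coefficients. By Gauss's lemma, $M$ exists and $H$
divides $\Gamma$. We regard $H$ and $\Gamma$ as polynomials on $V$ through
$(v,t)\mapsto v-t\gamma$. The total degree $a$ of $H$ satisfies
\begin{equation}\label{eq:deg}
 gd+\deg M\leq a\leq k,\qquad\text{and}\qquad a\geq d+1 .
\end{equation}
To see the last bound, suppose that $a=d$. Then $g=1$ and $M=1$, and the part of
$\Phi_t$ of degree $d-1$ in $v$ is affine in $t$. By
Lemma~\ref{lem:factor}(c) it is constant. The leading form of $\Phi$ then has
derivative zero along every $\Delta_t$, which is absurd.

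\begin{lemma}\label{lem:highdeg}
If $d\geq k-1$, then $E_t=tA$ for all small $t$, and $E_\gamma=A$.
\end{lemma}

\begin{proof}
By \eqref{eq:deg}, $g=1$, $a=k$ and $\deg M\leq1$. So $\Gamma$ is a constant
multiple of $M(t)\Phi_t$. Since $\Gamma(\cdot,0)=A\neq0$, there is a number
$\tau$ with
\begin{equation}\label{eq:tau}
 \Gamma(v,t)=(1-\tau t)A(v+\Delta_t).
\end{equation}
Thus $E_t=\tau tA$, and differentiating at $t=0$ gives $E_\gamma=\tau A$. If
$\tau=0$, then \eqref{eq:share} gives $E_x=kA$ and $|E_x|\leq|A|$, which is
impossible where $A\neq0$. So $\tau\neq0$.

Put $G^*=\tau G+1-\tau$ and $\sigma=k-x$. Then
$G^*(v-\delta_t)=(1-\tau t)G^*(v)$ on $V_x$. Applying this to both atoms of
$v=\delta_s+\delta_t+(\sigma-s-t)\gamma$ shows that
\[
 \Pi(s,t)=(1-\tau s)\,G^*\bigl(\delta_s+(\sigma-s-t)\gamma\bigr)
\]
is symmetric on $(0,y]^2$. It is a polynomial of degree at most $k$ in $t$, and
hence a symmetric polynomial in $(s,t)$. Since $G(\delta_s)=0$, we have
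$\Pi(s,\sigma-s)=(1-\tau s)(1-\tau)$ identically in $s$. This must be invariant
under $s\mapsto\sigma-s$, so $\tau=1$.
\end{proof}

For $x=0$ we have no lower bound on $d$. We use two facts about an irreducible
smooth affine curve $\cC$ over $\C$ with a nonconstant regular function $t$. We
write $t_i=t(\xi_i)$.

\begin{itemize}
\item[(R)] \emph{A regular function without zeros on a product of irreducible
affine varieties is a product of such functions on the factors} \citep{Ros61}.
\item[(I)] \emph{The curve $\{t_1+t_2=\alpha\}\subset\cC^2$ is irreducible for
all but finitely many $\alpha$. For $j\geq3$, the hypersurface
$\{t_1+\dots+t_j=\alpha\}\subset\cC^j$ is irreducible for all $\alpha$.}
\end{itemize}
To prove (I), note that for generic $\alpha$ the covers $t$ and $\alpha-t$ of
the line have disjoint sets of finite branch points. A loop around such a point
acts on only one cover, so the monodromy is transitive on pairs of sheets. For
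$j\geq3$, project to the last $j-2$ coordinates. The fibres have dimension at
most one, so every component dominates, and the generic fibre is irreducible.

\begin{lemma}\label{lem:start}
If $x=0$, then $E_t=tA$ for all small $t$, and $E_\gamma=A$.
\end{lemma}

\begin{proof}
Put $r=k-1$ and $\lambda=r-\text{mass}$. On $V$ we have $\Gamma=K_0+\lambda$.
Write $\Gamma=HJ$. Then $\deg J\leq b$, where $b=k-a\leq r-1$. Since $K_0$ has
order $k$,
\begin{equation}\label{eq:HJ}
 HJ=\lambda\quad\text{on every sum of at most $r$ vectors $\delta_t$.}
\end{equation}

\paragraph{Atoms on a curve.}
The coefficients of $\Phi_t$ are meromorphic on a compact Riemann surface, on
which $t$ has degree $g$. By Gauss's lemma at each point, their poles are
bounded by one divisor. Hence the functions $t\mapsto\Phi(v+\Delta_t)$ span a
finite-dimensional space $\cE$. Let $\cC$ be the complement of the poles of $t$
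and of the members of $\cE$. Let $o\in\cC$ be the point given by the germs at
$t=0$.

The function $\Phi(v+\Delta_{t_1}+\dots+\Delta_{t_j})$ lies in $\cE$ in each
variable, and so lies in $\cE^{\otimes j}$. The derivative
$\partial_{\Delta_t}\Phi(v)$ is a fixed linear combination of the values
$\Phi(v+j\Delta_t)$ for $0\leq j\leq d$. Hence the polynomials
$\partial_{\Delta_t}\Phi$ span a finite-dimensional space. Choosing a basis
among them, we get $\partial_{\Delta_t}\Phi=\sum_l\psi_l(t)\partial_{u_l}\Phi$,
where the $u_l$ have mass zero and the $\psi_l$ are regular on $\cC$. By
Lemma~\ref{lem:factor}(c), each $\psi_l$ vanishes to second order at $o$. For
$\xi\in\cC$ define
\[
 \delta_\xi=t(\xi)\gamma+\sum_l\psi_l(\xi)u_l .
\]
Then $\delta_o=0$, and the derivative $\delta'_o$ with respect to $t$ is
$\gamma$. Along the lift of $(0,y]$, the vector $\delta_\xi$ differs from
$\delta_t$ by a direction in which $\Phi$ is constant. For all but finitely many
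$t$,
\begin{equation}\label{eq:normform}
 H(v-t\gamma)=M(t)\prod_{\xi:\,t(\xi)=t}\Phi(v+\delta_\xi-t\gamma).
\end{equation}
So $H$ is constant in those directions too. Together with the $\delta_\xi$, they
span $V$. By interpolation we obtain:
\begin{quote}
$(*)$ A polynomial of degree at most $j$ that is constant in those directions
and vanishes on all sums of $j$ vectors $\delta_\xi$ is zero.
\end{quote}

For $T=(\xi_1,\dots,\xi_j)$ with $j\leq r$, write $H(T)$ and $\lambda(T)$ for
the values at $\sum\delta_{\xi_i}$. Define the rational functions
$J(T)=\lambda(T)/H(T)$ and
\[
 \nabla J(T)=\sum_{T'\subseteq T}(-1)^{|T|-|T'|}J(T').
\]
By \eqref{eq:HJ} and analytic continuation, $\nabla J(T)=0$ for $b<|T|\leq r$.
Thus on $\cC^r$ the function $J$ is the sum of the $\nabla J(T)$ over sublists
with $|T|\leq b$.

\paragraph{Poles of $J$.}
Suppose that $J$ has a pole along an irreducible hypersurface
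$\cW\subset\cC^r$. Then so does one of these summands. After relabelling,
$\cW=\cW_0\times\cC^{r-s}$, where $s$ is minimal and $1\leq s\leq b$. The
function $H$ vanishes on $\cW$. If $s<b$, then $r-s\geq a$, and $(*)$ applied to
a translate of $H$ gives $H=0$. So $s=b$.

Suppose that $s\geq2$. Let $\omega=(\xi_1,\dots,\xi_s)$ be a generic point of
$\cW_0$, and let $h$ be a local equation of $\cW_0$. Near
$P=(\omega,\xi_1,o,\dots,o)$, write $H=h^eU$, where $e$ is the order of $H$
along $\cW$. Exchanging the coordinates $1$ and $s+1$ turns $\cW$ into a
different hypersurface through $P$ on which $H$ vanishes. Hence $U(P)=0$.

Since $s=b$, the only summand with a pole along $\cW$ is
$\nabla J(\xi_1,\dots,\xi_s)$. The restriction of $h^eJ$ to $\cW$ is therefore a
function of $\omega$ alone, and it is finite at generic $\omega$. From
$\lambda=(h^eJ)U$ we get $\lambda(P)=0$, that is, $t_1+\dots+t_s+t_1=r$. The
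same holds with any $t_i$, $i\leq s$, in place of the last $t_1$. So
$t_1,\dots,t_s$ are constant on $\cW_0$, although $\dim\cW_0=s-1\geq1$. This is
a contradiction.

Thus all poles of $J$ have the form $\{\xi_i=\xi\}$. We delete these finitely
many points $\xi$ from $\cC$. None of them is $o$, because $H(o,\dots,o)\neq0$
by \eqref{eq:HJ}.

\paragraph{The cofactor is constant.}
Now $H$ and $J$ are regular on $\cC^r$, with product $\lambda$. Since $r\geq3$,
the divisor of $\lambda$ is irreducible by (I), and it is reduced. So $H$ or $J$
has no zeros. By (R) and symmetry, that function equals $c\prod_iu(\xi_i)$ with
$u(o)=1$.

Suppose that it is $H$, and put $\chi=1/u$. If $\chi=1$, then $J=\lambda/c$ is
nonconstant. Hence $b\geq1$ and $a\leq r$, and $(*)$ makes $H$ constant, which
is false. If $\chi\neq1$, then
\[
 \nabla J(T)=c^{-1}\prod_{i\in T}(\chi_i-1)
 \Bigl(r-\sum_{i\in T}\frac{t_i\chi_i}{\chi_i-1}\Bigr).
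\]
This vanishes for $|T|=r$, so $t\chi/(\chi-1)=1$, that is, $u=1-t$. Then
$\nabla J(T)\neq0$ for $|T|=r-1$, so $b\geq r-1$. Also $H=c\prod(1-t_i)$ has a
nonzero $r$-fold difference, so $a\geq r$. This contradicts $a+b=r+1$, because
$r\geq3$.

Hence $J=c\prod u(\xi_i)$. Its $r$-fold difference $c\prod(u(\xi_i)-1)$
vanishes, so $u=1$ and $H=\lambda/c$ on $\cC^r$. As polynomials, $H$ and
$\lambda/c$ differ, because $H$ is not a function of the mass alone. By $(*)$,
$a>r$. So $a=k$, and $\Gamma$ is a constant multiple of $H$.

\paragraph{There is only one conjugate.}
Let $\mathcal S=\{t_1+\dots+t_k=k\}\subset\cC^k$, and put
$\Psi=\Phi(\delta_{\xi_1}+\dots+\delta_{\xi_k})$ on $\mathcal S$. By
\eqref{eq:normform}, whenever $t=k-t_1-\dots-t_r$ lies outside a certain finite
set $\Sigma$,
\begin{equation}\label{eq:Psi}
 M(t)\prod_{\xi:\,t(\xi)=t}\Psi(\xi_1,\dots,\xi_r,\xi)=(t-1)/c\neq0 .
\end{equation}
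By symmetry, $\Psi\neq0$ wherever some $t_i$ lies outside $\Sigma$.

Fix $\xi_5,\dots,\xi_k$ and a generic value of $t_1+t_2$. By (I), the remaining
coordinates range over a product of two irreducible curves, and $\Psi$ has no
zeros there. By (R), $\Psi=\Psi_1(\xi_1,\xi_2)\Psi_2(\xi_3,\xi_4)$. Apply
\eqref{eq:Psi} with the fourth coordinate in the role of $\xi$. It shows that
$\Psi_1^g$ is constant. So $(\partial_{t_1}-\partial_{t_2})\Psi=0$. By symmetry
and (I), $\Psi$ is constant on $\mathcal S$. Now \eqref{eq:Psi} gives
$M(t)=t-1$, and \eqref{eq:deg} gives $gd\leq k-1$.

If $g\geq2$, then $2d\leq k-1$, so $\xi_1,\dots,\xi_{2d}$ vary freely on
$\mathcal S$. Apply $\prod_{i=1}^d(\partial_{t_{2i-1}}-\partial_{t_{2i}})$ to
$\Psi$. The multilinear form associated with the leading form of $\Phi$ then
vanishes on the vectors $\delta'_{\xi_{2i-1}}-\delta'_{\xi_{2i}}$. Put
$\xi_{2i}=o$ and integrate from $o$ in the other variables. The form vanishes on
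all $d$-tuples of vectors $\Delta_t$, which is absurd. So $g=1$. Then
\eqref{eq:tau} holds with $\tau=1$, and the lemma follows as before.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Suppose first that $x=0$ or $d\geq k-1$. By the two lemmas, $E_t=tA$ and
$E_\gamma=A$, and then \eqref{eq:share} gives $E_x=xA$. At configurations,
therefore,
\[
 G(v-\delta_t)=(1-t)G(v),\qquad K_1(v)=xG(v).
\]
These equations are linear in the kernel, and $f$ satisfies them by
\eqref{eq:marg}. A solution that vanishes at $\varnothing$ is zero. Indeed, the
second equation makes it vanish at $x$. Inductively, the two equations at the
configuration $x+U$ give $G=K_1=0$ there, so the solution vanishes at $U$ and at
$x+U$. Thus $F$ is a multiple of $f$, and $A(O)=0$ gives $F=f/Z(x+O)$.

Let $\mathcal X$ be the set of $x\in[0,x_1]$ such that
$\varphi(U;x+O)=f(U)/Z(x+O)$ for all $U\subseteq O$ with $|U|\leq k$. It is
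closed by Lemma~\ref{lem:mono}, and it contains $0$. We claim that $d\geq k-1$
for all $x$ sufficiently close to any $x_0\in\mathcal X$.

Restrict $A-E_x=K_0-(1-x)$ to the variables in $Y$. By \eqref{eq:onlevel}, its
coefficients are continuous in $x$. At $x_0$ it equals
\[
 (1-x_0)\bigl(Z(x_0+\cdot)/Z(x_0+O)-1\bigr),
\]
which is irreducible of degree $k-1$ by Lemma~\ref{lem:irr}. Suppose that
$d\leq k-2$ along a sequence $x\to x_0$. The restrictions of $\Phi$ are nonzero,
divide these polynomials, and vanish at $O$. After normalization, a subsequence
converges to a nonzero divisor of the limit that has degree at most $k-2$ and
vanishes at $O$. This contradicts irreducibility.

By the first paragraph and \eqref{eq:onlevel}, $\mathcal X$ is open. So
$\mathcal X=[0,x_1]$, and the first paragraph applies to every $x$.
\end{proof}

\subsection{Any number of large parties}

Let $\theta$ lie in a fixed compact subinterval of $(Z(\varnothing),\infty)$.
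From now on, $F$ is the level kernel for the empty witness and
$\zeta=k/\theta$. Call $T$ \emph{settled} if $F(T+U)=f(T+U)/\theta$ for all
multisets $U$ of small atoms with $|T+U|\leq k$.

\begin{lemma}\label{lem:empty}
If $y$ is small enough, uniformly in $\theta$, then $\varnothing$ is settled.
\end{lemma}

\begin{proof}
Choose $x_1$ and then $y$ so that $Z(O)<\theta<Z(x_1)$ for all these $\theta$.
Fix $U$, and let $x\in[0,x_1]$. In the notation of Proposition~\ref{prop:one},
$Z(W+U)\leq Z(x+O)$. Grow further small atoms continuously until a configuration
$\mu$ with $Z(\mu)=Z(x+O)$ is reached. The error $A$ of that proposition
vanishes at $\mu$, so $\varphi(T;\mu)=f(T)/Z(x+O)$ for $T\subseteq\mu$ with
$|T|\leq k$. In particular, $\varphi(\varnothing;\mu)=k/Z(x+O)$.

For the $x$ with $Z(x+O)=\theta$, the configuration $\mu$ is high for the
present kernel. For larger $x$ it is low. Now apply \eqref{eq:sign} and let $x$
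decrease to that value.
\end{proof}

Let $n=n(k,1)$ and $L=2n+3$. Put $Z^-(B)=Z(B+L\cdot y)$ and
$Z^+(B)=Z(B+(L+2)\cdot y)$. Call $B$ \emph{critical} if
\[
 D(B)>(2L+k+1)y\qquad\text{and}\qquad Z^-(B)<\theta<Z^+(B).
\]
This is an open condition on the sizes of the atoms.

\begin{lemma}\label{lem:step}
Let $B$ be critical and $i\in B$. Suppose that $B-i$ and all subsets of $B$ with
at most $|B|-2$ atoms are settled. Then all subsets of $B$ are settled.
Moreover, $\varphi(T;\mu)=F(T)$ for $T\subseteq\mu$ with $|T|\leq k$, whenever
$\mu$ is $B$ plus small atoms and $Z(\mu)=\theta$.
\end{lemma}

\begin{proof}
Let $\mu$ be $B$ plus small atoms. The error $A-E_i$ involves only settled sets,
so it equals $(1-p_i)(Z(\mu)/\theta-1)$. Hence $\mu$ is high if
$Z(\mu)<\theta$, and low if $Z(\mu)>\theta$. If $Z(\mu)=\theta$, this error
vanishes, so $\varphi(\varnothing;\mu)=F(\varnothing)=\zeta$. Then $\mu$ is
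high, while $\mu+t$ is low for all small $t$. By \eqref{eq:sign} and continuity,
$\varphi(\cdot;\mu)=F$.

For $T\subseteq B$, let $K_T$ be the polynomial of order $k-|T|$ with kernel
$F(T+U)-f(T+U)/\theta$. It is zero unless $T=B$ or $T=B-j$ with $j\neq i$. At
configurations with $Z=\theta$, both $F$ and $f/\theta$ satisfy
\eqref{eq:marg}. The equation for atom $j$ shows that $K_{B-j}$ vanishes there.
The total probability then shows that $K_B$ does too.

We apply Lemma~\ref{lem:div} with $\Phi=Z(B+\cdot)-\theta$. For small $t$ and
$\nu\in\cP(n)$, merging gives $Z(B+t+\nu)<\theta$. These configurations are
high, so \eqref{eq:sign} and \eqref{eq:marg} bound all the polynomials concerned
on them, and the norms are finite. Adding atoms of size $y$ and one further
small atom reaches $Z=\theta$. Hence $\Phi$ divides every $K_T$.

If $|T|\geq2$, then $K_T$ has degree at most $k-2$. So it vanishes on $V_B$, and
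$T$ is settled. At most one set $T$ remains, and it has one atom. The marginals
of a small atom $t$ and of the dust now show that $K_T(v)-K_T(v-\delta_t)$ and
$\partial_\gamma K_T$ are divisible by $\Phi$ as well. They have degree at most
$k-2$, so they vanish on $V_B$. By \eqref{eq:euler}, so does $K_T$.
\end{proof}

\begin{lemma}\label{lem:all}
Every subset of every critical configuration is settled.
\end{lemma}

\begin{proof}
We use induction on $j=|B|$. Lemmas~\ref{lem:empty} and~\ref{lem:step} cover
$j\leq1$. Let $j\geq2$.

First let $T\subseteq B$ have at most $j-2$ atoms. Increase a single atom $x$
from $0$ towards $\min\{1,p(B)-p(T)\}$. At the start, $Z^-(T+x)<\theta$. At the
end, $Z^+(T+x)>\theta$ by Lemma~\ref{lem:Z}. The dust is always at least $D(B)$.
Since $Z^-<Z^+$, some $T+x$ is critical, and $T$ is settled by induction. This
holds for every critical configuration with $j$ atoms.

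Now write $B=B'+s+t$ with $s\geq t$. For $t'\in[0,t]$, increase $s'$ from $s$
towards $\min\{1,s+t-t'\}$. By Lemma~\ref{lem:Z} and the same reasoning, some
$B'+s'+t'$ is critical. It remains critical, with the same $s'$, for all values
of $t'$ in a neighbourhood. Suppose that $B'+t'$ is settled for one value in
this neighbourhood. Lemma~\ref{lem:step}, with $i=s'$, settles $B'+s'$. A second
application, with $i=t'$, settles $B'+t'$ for every positive value in the
neighbourhood.

The set $B'$ is settled, and $[0,t]$ is connected. Hence $B'+t$ is settled, and
Lemma~\ref{lem:step} applies to $B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We have seen that Sampford's rule satisfies the axiom. For the converse, let $B$
be a nonempty configuration, and put $\theta=Z(B+(L+1)\cdot y)$. As $y\to0$, we
have $\theta\to Z(B)>Z(\varnothing)$. So $B$ is critical for small $y$, and
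Lemmas~\ref{lem:empty}--\ref{lem:all} give
$\varphi(T;B+(L+1)\cdot y)=f(T)/\theta$ for $T\subseteq B$ with $|T|\leq k$.
Letting $y\to0$ gives $\varphi(T;B)=f(T)/Z(B)$.

It remains to remove the dust. Let $p$ have sum $k$, and let $S$ be a $k$-set in
its support. Since residues are below one, some $j\notin S$ has $p_j>0$. Turn an
amount $\eta<p_j$ of $p_j$ into grains and a remainder, and call the
corresponding configuration $B$. Consider the outcomes that avoid $j$ and the
new parties. By solidarity, their probabilities all move in one direction. Their
total is $1-p_j$ before the change, and it lies in $[1-p_j,1-p_j+\eta]$ after
it. Hence $|P_p(S)-\varphi(S;B)|\leq\eta$.

The same bound holds for Sampford's rule, which has the same value of
$\varphi(S;B)$. Since $\eta$ is arbitrary, the two rules agree.
\end{proof}

Threshold monotonicity relates different numbers of residual seats, and so
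removes the restriction on $k$.

\begin{corollary}\label{cor:both}
Sampford's rule is the only neutral rounding rule that satisfies pairwise
selection monotonicity and induces a threshold-monotone method.
\end{corollary}

\begin{proof}
The Sampford method is threshold monotone by \citet[Theorem~4.1]{AMS26}.
Conversely, let $p$ have sum $k\geq1$ and let $S$ be a $k$-set. Compare the
quota vectors
\[
 q=(p,1,1,1,1,0),\qquad q'=(p,1-\eta,1-\eta,1-\eta,1-\eta,4\eta).
\]
Let the coalition consist of $S$ and the first four added parties. At $q$, it
wins all $k+4$ seats with probability $P_p(S)$. At $q'$ there are $k+4$ residual
seats, so Theorem~\ref{thm:main} applies. By Sampford's formula, the
corresponding probability tends to the Sampford probability of $S$ at $p$ as
$\eta\to0$. Threshold monotonicity says that $P_p(S)$ is at least this limit.
Summing over $S$ forces equality.
\end{proof}

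\begin{remark}
Suppose that a separate neutral rule is given for each finite number $m$ of
parties, each satisfying pairwise selection monotonicity. Fix $p$ with sum at
least four, and pad it with zeros. Then the lotteries at $p$ converge to
Sampford's as $m\to\infty$. Indeed, every limit of these rules along a
nonprincipal ultrafilter satisfies the hypotheses of Theorem~\ref{thm:main}.
\end{remark}

\section{Limits of the characterization}

For $k=3$, the curve $\{\lambda=0\}$ in the proof of Lemma~\ref{lem:start} can
be reducible. This exception gives a second rule.

\begin{theorem}[Three residual seats]\label{thm:three}
On the residue vectors with sum three, there is a neutral rounding rule other
than Sampford's that satisfies pairwise selection monotonicity.
\end{theorem}

\begin{proof}
For $0<\varepsilon\leq1/5$ put $\rho=\varepsilon/(1-\varepsilon^2)$. Let
$u=u(t)$ be the positive solution of $1-t=\rho(1/u-u)$. It increases from
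$\varepsilon$ to $1$ on $[0,1]$. Define
\[
 a(t)=u-\varepsilon,\qquad b(t)=\frac1\varepsilon-\frac1u,\qquad
 c(t)=\frac1{1-u}-\frac1{1-\varepsilon},
\]
so that $t=\rho(a+b)$. For a triple $S$ of parties put
\[
 F_\varepsilon(S)=\rho\sum a(p_i)\,b(p_j)\,c(p_l),
\]
where the sum is over the six orderings $(i,j,l)$ of $S$. Given $p$, choose
$\varepsilon$ such that
\begin{equation}\label{eq:calib}
 \sum_ia(p_i)=1-3\varepsilon,
\end{equation}
and set $P_p(S)=F_\varepsilon(S)$. We take $\varepsilon=1/10$ if this is a
solution, and the smallest solution otherwise. The resulting rule is neutral.

A solution exists. The left side of \eqref{eq:calib} tends to zero with
$\varepsilon$. Since $a(t)=tu(1-\varepsilon^2)/(1+\varepsilon u)$ and
$u\geq\varepsilon$, it is at least $36/65>2/5$ at $\varepsilon=1/5$.

\paragraph{Marginals.}
For a set $T$ of parties, write $a(T)=\sum_{i\in T}a(p_i)$, and similarly for
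$b$ and $c$. Put
\[
 H(T)=\bigl(1-2\varepsilon-a(T)\bigr)\bigl(1-2/\varepsilon+b(T)\bigr)-1,\qquad
 J(T)=-\rho\Bigl(\frac{1+\varepsilon}{1-\varepsilon}+c(T)\Bigr).
\]
We claim that
\begin{equation}\label{eq:threeid}
 \sum_{S\subseteq T,\,|S|=3}F_\varepsilon(S)=H(T)J(T)+p(T)-2 .
\end{equation}
Both sides are polynomials of degree three in the indicator vector of $T$, with
the same third differences. It therefore suffices to check two parties, possibly
with residue zero. In that case
\[
 H=-\frac{(u_1+u_2)(1-u_1)(1-u_2)}{u_1u_2},\qquad
 J=-\rho\,\frac{1-u_1u_2}{(1-u_1)(1-u_2)},
\]
so $HJ=\rho(1/u_1-u_1+1/u_2-u_2)=2-p_1-p_2$, as required.

Equation \eqref{eq:calib} implies $\sum_ib(p_i)=3/\varepsilon-1$. If $T$
consists of all parties except $i$, then $H(T)=u_i\cdot u_i^{-1}-1=0$. So by
\eqref{eq:threeid}, the outcomes without $i$ have total probability $1-p_i$.
Taking $p_i=0$ shows that all the probabilities sum to one.

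\paragraph{Monotonicity.}
The functions $a,b,c$ are nonnegative and increasing, so $F_\varepsilon(S)$ is
nondecreasing in each residue. Each of its terms has the form
\[
 \rho\,a(p_1)b(p_2)c(p_3)
 =p_1p_2w_3\,\frac{\varepsilon(1+\varepsilon)u_1(1+u_3)}
 {(1+\varepsilon u_1)(1+\varepsilon u_2)(1+\varepsilon u_3)} .
\]
For a fixed residue,
\[
 \frac{\partial\log u}{\partial\log\varepsilon}
 =\frac{(1-u^2)(1+\varepsilon^2)}{(1+u^2)(1-\varepsilon^2)}\in[0,1].
\]
The derivative of the logarithm of a term with respect to $\log\varepsilon$ is
therefore at least $1-6\varepsilon/(1+\varepsilon)\geq0$. So $F_\varepsilon(S)$
is nondecreasing in $\varepsilon$. In passing from $p$ to $p'$, if $\varepsilon$
weakly rises, then the growing set becomes weakly more likely. Otherwise the
shrinking set becomes weakly less likely.

\paragraph{The rule is not Sampford's.}
Let $\varepsilon=1/10$ and $s=1/2$. If all residues are at most $1/2$, then
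$u\leq2\rho$ and $\sum a(p_i)\leq6\rho<0.7$. If one residue is close to $1$, then
$\sum a(p_i)>0.7$. By continuity, for each $t\in(0,1/2]$ there is a vector that
contains the residues $t,s,s,s$ and satisfies \eqref{eq:calib} with this
$\varepsilon$.

If the rule were Sampford's, $F_\varepsilon(t,s,s)$ would therefore be a constant
multiple of $f(t,s,s)$ on this interval. Both functions are meromorphic along the
real line, so this would hold for all real $t\neq1$. The ratio $f(t,s,s)/t$ has
the same limit at $+\infty$ and at $-\infty$. But $F_\varepsilon(t,s,s)/t$ tends
to $2b(s)c(s)$ and $2a(s)c(s)$ respectively, and
$a(s)=\varepsilon u(s)b(s)<b(s)$.
\end{proof}

\section{Conclusions}

Sampford's rule was known to be monotone. We have shown that, from four residual
seats onward, one of its ordinal monotonicity properties determines it among
neutral rules. Adding threshold monotonicity determines it for every number of
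seats. With three seats and the pairwise axiom alone, there is a second
solution.

Some questions remain. Our proof uses arbitrarily many small parties, and we do
not know how many parties suffice for exact uniqueness. We have not classified
the solutions for two or three residual seats. Finally, which rules satisfy
threshold monotonicity alone? By Corollary~\ref{cor:both}, every neutral one
other than Sampford's must violate pairwise selection monotonicity.

\begin{thebibliography}{99}
\small

\bibitem[Avramidis et~al.(2026)]{ABS26}
D.~Avramidis, M.~de~Berg, and U.~Schmidt-Kraepelin.
Best-of-both worlds proportionality in structured committee elections.
arXiv:2610.28151, 2026.

\bibitem[Aziz et~al.(2026)]{AMS26}
H.~Aziz, S.~Mackenzie, and M.~Suzuki.
Sampford apportionment satisfies threshold monotonicity.
arXiv:2609.27956, 2026.

\bibitem[Balinski and Young(2001)]{BY01}
M.~L. Balinski and H.~P. Young.
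\emph{Fair Representation}. Brookings Institution Press, second edition, 2001.

\bibitem[Br\"and\'en and Jonasson(2012)]{BJ12}
P.~Br\"and\'en and J.~Jonasson.
Negative dependence in sampling.
\emph{Scandinavian Journal of Statistics}, 39, 2012.

\bibitem[Brewer and Hanif(1983)]{BH83}
K.~R.~W. Brewer and M.~Hanif.
\emph{Sampling with Unequal Probabilities}. Springer, 1983.

\bibitem[Cembrano et~al.(2024)]{CCSTV25}
J.~Cembrano, J.~Correa, U.~Schmidt-Kraepelin, A.~Tsigonias-Dimitriadis, and
V.~Verdugo.
New combinatorial insights for monotone apportionment.
arXiv:2410.23869, 2024.

\bibitem[Chauvet(2012)]{Cha12}
G.~Chauvet.
On a characterization of ordered pivotal sampling.
arXiv:1211.5442, 2012.

\bibitem[Chen et~al.(1994)]{CDL94}
X.-H. Chen, A.~P. Dempster, and J.~S. Liu.
Weighted finite population sampling to maximize entropy.
\emph{Biometrika}, 81, 1994.

\bibitem[Correa et~al.(2024)]{CGSTV24}
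J.~Correa, P.~G\"olz, U.~Schmidt-Kraepelin, J.~Tucker-Foltz, and V.~Verdugo.
Monotone randomized apportionment.
In \emph{Proceedings of EC}, 2024. arXiv:2405.03687.

\bibitem[G\"olz et~al.(2022)]{GPP22}
P.~G\"olz, D.~Peters, and A.~D. Procaccia.
In this apportionment lottery, the house always wins.
In \emph{Proceedings of EC}, 2022.

\bibitem[Grimmett(2004)]{Grim04}
G.~Grimmett.
Stochastic apportionment.
\emph{American Mathematical Monthly}, 111, 2004.

\bibitem[Kingman(1978)]{Kin78}
J.~F.~C. Kingman.
The representation of partition structures.
\emph{Journal of the London Mathematical Society}, 18, 1978.

\bibitem[Rosenlicht(1961)]{Ros61}
M.~Rosenlicht.
Toroidal algebraic groups.
\emph{Proceedings of the American Mathematical Society}, 12:984--988, 1961.

\bibitem[Sampford(1967)]{Samp67}
M.~R. Sampford.
On sampling without replacement with unequal probabilities of selection.
\emph{Biometrika}, 54:499--513, 1967.

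\bibitem[Schinzel(2000)]{Sch00}
A.~Schinzel.
\emph{Polynomials with Special Regard to Reducibility}.
Cambridge University Press, 2000.

\bibitem[Thomson(1993)]{Tho93}
W.~Thomson.
The replacement principle in public good economies with single-peaked
preferences.
\emph{Economics Letters}, 42, 1993.

\bibitem[Varshney(2026)]{Var26}
L.~R. Varshney.
Quota and population monotonicity across house sizes are incompatible for
apportionment to four states.
arXiv:2608.02759, 2026.

\end{thebibliography}

\end{document}
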